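\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\vp}{\varepsilon}
\newcommand{\ii}[1]{\operatorname{\mathbf{I}}\{#1\}}

\begin{document}

\begin{abstract}
The best constants in the Fuk--Nagaev inequality with absolute moments of order $r\in(2,3]$ are found. For a sum $S$ of independent zero-mean random variables $X_i$ with total variance $B^2$, it is shown that
$$\P(S\ge x)\le x^{-r}\textstyle\sum_i\E|X_i|^r+e^{-x^2/(2B^2)}\quad\text{for all }x>0.$$
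Neither the factor $1$ of the first term nor the factor $\frac12$ in the exponent can be improved, and the inequality fails for $r=4$. The proof combines the representation of a zero-mean distribution as a mixture of nested two-point zero-mean distributions with optimality conditions for a worst counterexample.
\end{abstract}

\title{The Fuk--Nagaev inequality with the best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Fuk and Nagaev \cite{fuk-nagaev} bounded the tail of the sum $S:=X_1+\dots+X_n$ of independent zero-mean random variables (r.v.'s) by two terms, one accounting for a single large summand and the other for the normal behavior of many small ones. Let
$$B^2:=\sum_i\E X_i^2\in(0,\infty),\qquad A_r:=\sum_i\E|X_i|^r,\qquad r>2.$$
In its most often used form, their inequality is
\begin{equation}\label{eq:FN}
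\P(S\ge x)\le c_1\frac{A_r}{x^r}+\exp\Big(-c_2\frac{x^2}{B^2}\Big)\quad\forall x>0.
\end{equation}
Nagaev (1979) \cite[Corollary~1.8]{nagaev} gives it with $c_1=(1+2/r)^r$ and $c_2=2e^{-r}/(r+2)^2$, and with only the positive parts of the $X_i$'s in $A_r$. For $r=3$ these constants are $4.62\ldots$ and $0.0039\ldots$. Simple examples show that necessarily $c_1\ge1$ and $c_2\le\frac12$.

It is known that $c_2$ can be improved at the expense of $c_1$. Any $c_2<\frac12$ is possible with a large enough $c_1$; see Einmahl and Li (2008) \cite{einmahl-li}, who work in Banach spaces. Rio (2017) \cite{rio} obtained bounds on the quantiles of $S$, also for martingales, in which the normal term has the exact constant. The nonuniform Berry--Esseen bound
\begin{equation}\label{eq:BE}
|\P(S\ge x)-\P(BZ\ge x)|\le c\,\frac{A_3}{B^3+x^3}\quad\forall x>0,
\end{equation}
where $Z\sim N(0,1)$, yields \eqref{eq:FN} for $r=3$ with $c_2=\frac12$ and $c_1=c$. Paditz (1989) \cite{paditz} obtained $c=31.935$, and values near $22$ have been reported since; see \cite{pin-nonunif,shevtsova}. As recounted in \cite{pin-nonunif}, Bentkus (1994) \cite{bentkus} proved that for $n=1$ the right-hand side of \eqref{eq:BE} can be replaced by $A_3/x^3$, and conjectured the same for any number of i.i.d.\ summands.

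On the other hand, the factor $c_1=1$ is available if one gives up the exponential decay of the other term. An exact Rosenthal-type inequality of Pinelis (2013) \cite{pin-rosenthal} implies
\begin{equation}\label{eq:ros}
\P(S\ge x)\le\frac{A_3}{x^3}+\sqrt{\frac2\pi}\,\frac{B^3}{x^3}\quad\forall x>0.
\end{equation}
To our knowledge, the best constants in \eqref{eq:FN} have not been determined for any $r>2$. We show that, for $2<r\le3$, one can have $c_1=1$ and $c_2=\frac12$ at the same time.

The main tool comes from the work of Pinelis (2006) \cite{pin06} on Student's test. There, every zero-mean distribution is written as a mixture of zero-mean distributions on two-point sets $\{-a,b\}$ that are \emph{nested}: $a$ and $b$ increase together. This reduces linear moment inequalities to the two-point case. The nesting also makes Chebyshev's association inequality applicable, which leads to a refinement of Cantelli's inequality for sums whose summands are bounded from below.

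These facts are applied to a worst counterexample. Its optimality determines the conditional probability of $\{S\ge x\}$ given the value of any one summand, and it bounds all the summands from below. The inequality $\E(S\mid S\ge x)\ge x$ then forces some summand to take a large value $b$. But the remaining summands cannot reach the level $x-b$ as often as optimality requires. For moderate $x/B$, this last comparison is reduced by monotonicity and concavity to a few short tables of values of explicit functions.

Extremal distributions for tails of sums were studied already by Hoeffding and Shrikhande (1955) \cite{hoeff-shri}. First-order conditions for a worst counterexample, together with a comparison with the sum having one summand fewer, were recently used by He and Cheng \cite{he-cheng} for the uniform Berry--Esseen bound in the i.i.d.\ case. Two-point mixtures also enter the recent proofs of Gaffke's and Samuels' conjectures \cite{vlassis-thomas,ling}. Lemma~\ref{lem:mix}(iii) below may be read as a property of the zero-bias transformation, which was studied by means of such mixtures by Goldstein (2010) \cite{goldstein}.

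\section{Results}\label{sec:results}

Let $X_1,\dots,X_n$ be independent zero-mean r.v.'s, not necessarily identically distributed, with $S$, $B$, and $A_r$ as above. Let
$$\rho(y):=\min(y^2,|y|^3).$$

\begin{theorem}\label{th:main}
For all $x>0$,
\begin{equation}\label{eq:main}
\P(S\ge x)\le\sum_{i=1}^n\E\rho\Big(\frac{X_i}x\Big)+e^{-x^2/(2B^2)}.
\end{equation}
\end{theorem}

No moments beyond the second are assumed here. Since $\rho(y)\le|y|^r$ for $r\in[2,3]$, inequality \eqref{eq:main} contains the ``if'' part of the next theorem.

\begin{theorem}\label{th:best}
Let $r\in(2,3]$, $c_1>0$, and $c_2>0$. Inequality \eqref{eq:FN} holds for all $n$ and all independent zero-mean $X_1,\dots,X_n$ if and only if
$$c_1\ge1\quad\text{and}\quad c_2\le\tfrac12.$$
\end{theorem}

\begin{corollary}\label{cor:quant}
For all $r\in[2,3]$ and $\delta_1,\delta_2\in(0,1)$,
$$\P\Big(S\ge\max\big\{(A_r/\delta_1)^{1/r},\ B\sqrt{2\ln(1/\delta_2)}\big\}\Big)\le\delta_1+\delta_2.$$
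\end{corollary}

To see this, take the displayed maximum for $x$ in \eqref{eq:main}.

The following two examples mark the limits of Theorem~\ref{th:best}.

\begin{example}
The theorem does not extend to $r=4$. Let $n=2$, and let each $X_i$ equal $0.84$ with probability $0.16$ and $-0.16$ with probability $0.84$. For $x=1.68$ one has $\P(S\ge x)=0.0256$, whereas
$$A_4/x^4+e^{-x^2/(2B^2)}=0.02\big(1+(4/21)^3\big)+e^{-5.25}<0.0254.$$
\end{example}

\begin{example}
With $c_1=1$, the absolute moments cannot be replaced by those of the positive parts. Let $t:=1/x$ and $b:=x-t$, and let zero-mean r.v.'s $X_1$ and $X_2$ take values in $\{-\frac1{2b},b\}$ and $\{-\frac1{2t},t\}$, respectively. Then $B=1$ and, as $x\to\infty$,
$$\P(S\ge x)=\frac{1-2x^{-2}+O(x^{-4})}{1+2b^2},\qquad
\frac{\E(X_1)_+^3+\E(X_2)_+^3}{x^3}=\frac{1-3x^{-2}+O(x^{-4})}{1+2b^2}.$$
The difference is of the order of $x^{-4}$, and so it eventually exceeds $e^{-c_2x^2}$.
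\end{example}

\begin{remark*}
By Theorem~\ref{th:main}, the left-hand side of \eqref{eq:BE} is at most $A_3/x^3+e^{-x^2/(2B^2)}$. This is the bound conjectured by Bentkus up to an exponentially small additive term, and without the i.i.d.\ condition. We do not prove the conjecture itself. Nor do we determine the best constants in \eqref{eq:FN} for $r>3$.
\end{remark*}

\section{Proofs}\label{sec:proofs}

The lemmas are stated in Subsection~\ref{subsec:lemmata}, used in Subsection~\ref{subsec:theorems}, and proved in Subsection~\ref{subsec:lem-proofs}.

\subsection{Statements of lemmata}\label{subsec:lemmata}
\numberwithin{equation}{subsection}

Write $y_\pm:=\max(\pm y,0)$. With $\Phi$ and $\varphi$ denoting the distribution function and the density of $Z$, let
$$\mu(z):=\E(Z+z)_+^3=(z^3+3z)\Phi(z)+(z^2+2)\varphi(z).$$
Call a r.v.\ \emph{simple} if it has finitely many values, each taken with positive probability.

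\begin{lemma}\label{lem:mix}
Let $X$ be a simple zero-mean r.v.\ such that $X\ge-a$. Then
\begin{description}
\item[(i)] $\E X|X|\ge-(3-2\sqrt2)a^2$;
\item[(ii)] $c\,\E X|X|-c'\,\E|X|^3\le0.0118\,c^3/c'^2$ for all positive $c$ and $c'$;
\item[(iii)] $\E X(X-z+a)\ii{X\ge z}\ge\P(X\ge z)\,\E X^2$ for all $z\in\R$.
\end{description}
\end{lemma}

In the next two lemmas, $R=\sum_jY_j$ is a finite sum of independent simple zero-mean r.v.'s.

\begin{lemma}\label{lem:cantelli}
Suppose that $Y_j\ge-a$ for all $j$. Let $t>0$ and $u:=\P(R\ge t)$. Then $u<1$, and $y:=tu/(1-u)$ satisfies
$$y^2+(t-a)y\le\E R^2.$$
\end{lemma}

\begin{lemma}\label{lem:third}
If $\E R^2=1-v$ with $v\in[0,1]$, then for all $z\ge-0.1$
$$\E(R+z)_+^3\le\mu(z)-(0.73+2z)v+\sum_j\E|Y_j|^3.$$
\end{lemma}

A \emph{system} consists of a number $x>0$ and independent zero-mean r.v.'s $X_1,\dots,X_n$ with $\sum\E X_i^2\le1$. Its \emph{excess} is
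$$J:=G-e^{-x^2/2}-\sum_i\E\rho(X_i/x),\quad\text{where }G:=\P(S\ge x).$$
A system is \emph{extremal} if its excess is positive and is the largest possible for its value of $n$.

\begin{lemma}\label{lem:exist}
If Theorem~\ref{th:main} is false, then there is an extremal system in which $\sum\E X_i^2=1$, $x>2.37$, and each $X_i$ is simple, nondegenerate, and less than $x$ in absolute value.
\end{lemma}

The remaining lemmas concern such a system. Let $-a_i$ and $b_i$ be the least and the greatest values of $X_i$, and put
\begin{gather*}
a:=\max_ia_i,\qquad t_i:=x-b_i>0,\qquad u_i(y):=\P(S-X_i+y\ge x),\\
v_i^\pm:=\E(X_i)_\pm^2,\qquad\si_i^2:=v_i^++v_i^-,\qquad\tau_i:=v_i^+-v_i^-,\\
\be_i^\pm:=\E(X_i)_\pm^3,\qquad\be_i:=\be_i^++\be_i^-,\qquad L^\pm:=\sum_i\be_i^\pm,\qquad L:=L^++L^-.
\end{gather*}
We shall also need the following functions of $x$:
$$m:=x^3e^{-x^2/2},\qquad k:=\tfrac12x^2m,\qquad T:=k+\frac3x,\qquad\Pi_x(b):=b^3+kb^2+mxb+m.$$
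The condition $J>0$ now reads
\begin{equation}\label{eq:g}
x^3G>m+L.
\end{equation}

\begin{lemma}\label{lem:opt}
For each $i$ and each value $y$ of $X_i$,
\begin{equation}\label{eq:contact}
x^3u_i(y)=x^3G+\Big(mx+\frac{3L}x-3\tau_i\Big)y+k(y^2-\si_i^2)+|y|^3-\be_i.
\end{equation}
Moreover,
\begin{gather}
2.485a^2+2ka\le(2k+3L)/x,\label{eq:a}\\
x^3u_i(b_i)>\Pi_x(b_i)+(1+3b_i/x)L-3b_i\tau_i-k\si_i^2-\be_i,\label{eq:top}\\
x^3u_i(b_i)>b_i^3+\Big(1+\frac{3b_ix}{(x+1.1)^2}\Big)(L-\be_i).\label{eq:pair}
\end{gather}
\end{lemma}

Call an index $i$ \emph{critical} if
\begin{equation}\label{eq:crit}
t_i<T,\qquad v_i^+\le\tfrac13(T-t_i)b_i,\qquad\si_i^2\le\tfrac25(T-t_i)b_i.
\end{equation}

\begin{lemma}\label{lem:crit}
One has
\begin{equation}\label{eq:sum}
\sum_i\Big[(T-t_i)\be_i^+-3(v_i^+)^2-\Big(x-\frac3x+k-1\Big)\be_i^-\Big]>0.
\end{equation}
If $x\ge3$, then a critical index exists.
\end{lemma}

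\begin{lemma}\label{lem:b}
Take any $i$. If $x\le3$, then $b_i<0.9$. If $x\le3.1$ and $t_i\ge1.3$, then $b_i<1.2$. If $x\le3.2$ and $t_i\ge1.3$, then $b_i<1.6$.
\end{lemma}

\begin{lemma}\label{lem:x>3}
$x>3$.
\end{lemma}

\begin{lemma}\label{lem:large t}
If $i$ is critical, then $t_i<1.3$.
\end{lemma}

\begin{lemma}\label{lem:small t}
If $i$ is critical, then $x<4$ and $t_i>0.6$.
\end{lemma}

\begin{lemma}\label{lem:middle t}
If $3\le x\le4$, then $t_i\notin[0.6,1.3]$ for every $i$.
\end{lemma}

\subsection{Proofs of the theorems}\label{subsec:theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the theorem is false, and take a system as in Lemma~\ref{lem:exist}. By Lemmas~\ref{lem:x>3} and~\ref{lem:crit}, $x>3$ and there is a critical index $i$. By Lemmas~\ref{lem:large t} and~\ref{lem:small t}, $x<4$ and $0.6<t_i<1.3$. This contradicts Lemma~\ref{lem:middle t}.
\end{proof}

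\begin{proof}[Proof of Theorem~\ref{th:best}]
Only the necessity remains. Let $n=1$, and let $X_1$ have the zero-mean distribution on $\{-1/x,x\}$. Then $B=1$, $\P(S\ge x)=1/(1+x^2)$, and $A_r/x^r=(1+x^{2-2r})/(1+x^2)$. Letting $x\to\infty$ in \eqref{eq:FN} gives $c_1\ge1$.

Next, let $X_i=\pm1/\sqrt n$, and let $n\to\infty$. Then $A_r\to0$, so that \eqref{eq:FN} yields $\P(Z\ge x)\le e^{-c_2x^2}$ for all $x>0$. Hence $c_2\le\frac12$.
\end{proof}

\subsection{Proofs of the lemmata}\label{subsec:lem-proofs}

Some properties of $k=\frac12x^5e^{-x^2/2}$ will be used repeatedly. The function $-k'=k\cdot(x-5/x)$ is positive and log-concave for $x>\sqrt5$. So $k$ and $T$ decrease there, and evaluation at the endpoints gives
\begin{equation}\label{eq:k'}
-k'>0.57\ \text{ on }[2.37,3.2],\qquad-k'>1\ \text{ on }[3,3.6].
\end{equation}
Also, $k$ is convex on $[3,\infty)$. Here are some of its values, to five decimals.
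$$
\begin{array}{c|ccccccc}
x&3&3.1&3.2&3.3&3.45&3.6&4\\\hline
k&1.34974&1.17218&1.00261&0.84490&0.63602&0.46372&0.17176
\end{array}
$$

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
By \cite[Theorem~2.1]{pin06}, there is a r.v.\ $W$, on an enlarged probability space, with the following property. Given $W$, the r.v.\ $X$ has the zero-mean distribution on a set $\{-U,V\}$, where $U\ge0$ and $V\ge0$ are \emph{nondecreasing} functions of $W$ and $U+V=W$. Thus, on $\{W>0\}$, the conditional probability of the value $V$ is $U/W$. Clearly, $U\le a$ and $\E UV=\E X^2$.

Statements (i) and (ii) are linear in the distribution, so it suffices to prove them given $W=w>0$. With $s:=V/U$, the conditional mean of $-X|X|$ is $U^2s(1-s)/(1+s)\le(3-2\sqrt2)U^2$. This proves (i).

With $e:=(V-U)/w$, the conditional means of $X|X|$ and $|X|^3$ are $w^2e(1-e^2)/4$ and $w^3(1-e^4)/8$. For (ii) we may assume $e>0$. Maximizing in $w$, we get the upper bound
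$$\frac4{27}\,\frac{e^3(1-e^2)}{(1+e^2)^2}\,\frac{c^3}{c'^2}.$$
The factor of $c^3/c'^2$ is largest at $e^2=2\sqrt3-3$, where it is less than $0.0118$.

For (iii), let $K$ be the conditional mean of $X(X-z+a)\ii{X\ge z}$. If $z\le-U$, then $K=UV$. If $-U<z\le0$, then $K=UV(V-z+a)/W\ge UV$. This settles the case $z\le0$. For $z>0$, let $\chi:=1-z/W$ if $V\ge z$ and $\chi:=0$ otherwise. Then $K\ge UV\chi$ and $\chi\ge\P(X\ge z\mid W)$. Both $UV$ and $\chi$ are nondecreasing in $W$. By Chebyshev's association inequality,
$$\E K\ge\E UV\,\E\chi\ge\E X^2\,\P(X\ge z).$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cantelli}]
Since $\E R=0<t$, we have $u<1$. Let $M:=\E R\ii{R\ge t}\ge tu$. Apply Lemma~\ref{lem:mix}(iii) to $Y_j$, given the other summands, with $z=t-(R-Y_j)$. Averaging and summing over $j$, we obtain
$$\E R^2\ii{R\ge t}\ge(t-a)M+u\,\E R^2.$$
By the Cauchy--Schwarz inequality, $\E R^2\ii{R<t}\ge M^2/(1-u)$. Adding these two inequalities shows that the convex function $y\mapsto y^2+(t-a)y$ is at most $\E R^2$ at $y=M/(1-u)$. It vanishes at $0$, and $tu/(1-u)$ lies between these two points.
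\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
The comparison \eqref{eq:compare} below is known \cite{pin-rosenthal}; a short proof is included for completeness. Let $f(y):=(y+z)_+^3$. Since $0\le f'''\le6$ a.e.,
$$\E f(w+Y_j)\le f(w)+\tfrac12f''(w)\,\E Y_j^2+\E|Y_j|^3.$$
Since $f''$ is convex, so is the function $s\mapsto\E f(w+\sqrt sZ)$. Its tangent at $0$ is $f(w)+\frac12f''(w)s$. Replacing the $Y_j$'s one at a time by normal r.v.'s with the same variances, we get
\begin{equation}\label{eq:compare}
\E f(R)\le\E f(\sqrt{1-v}\,Z)+\sum_j\E|Y_j|^3.
\end{equation}
By the same convexity, $\E f(\sqrt{1-v}\,Z)\le\mu(z)-v(\mu(z)-z_+^3)$. Finally, $\mu(z)-z_+^3$ is convex in $z$, with value $1.2402\ldots$ and slope $2.010\ldots$ at $z=\frac14$. So it exceeds $0.73+2z$ for $z\ge-0.1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
{\em Step 1: existence.} After rescaling, a counterexample gives a system with $J>0$. Fix its $n$. By Cantelli's inequality, $G\le1/(1+x^2)$, which is at most $e^{-x^2/2}$ for $x^2\le2.5$. So, along a sequence of systems maximizing $J$, the thresholds are bounded and bounded away from $0$. The summands are tight and uniformly integrable, and hence a subsequence converges weakly to a system. By the portmanteau theorem and Fatou's lemma, the limit is extremal. Its total variance is $1$, since otherwise multiplying $x$ and all the $X_i$'s by a factor greater than $1$ would increase $J$.

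By Richter's theorem \cite{richter}, the integrals of finitely many integrable functions with respect to a probability measure can be matched by a finitely supported probability measure. Apply it to the functions $y$, $y^2$, $\rho(y/x)$, and $u_i(y)$, for $i=1,\dots,n$ in turn. This makes all the $X_i$'s simple. Then discard the degenerate ones.

{\em Step 2: the first-order condition.} Fix $i$ and $y\in\R$. Replace the law of $X_i$ by its mixture with the point mass at $y$, with weights $1-\vp$ and $\vp$. Subtract $\vp y$ from the new r.v.\ and from $x$. Then divide the threshold and all the summands by $\big(1+\vp(y^2-\si_i^2)-\vp^2y^2\big)^{1/2}$. For small $\vp>0$ the result is a system, with tail probability $(1-\vp)G+\vp u_i(y)$.

Let $e(w):=3$ if $|w|<x$ and $e(w):=2$ otherwise. In the new excess, bound $\rho(\cdot)$ from above by $|\cdot|^{e(w)}$, where $w$ is the value of the summand before shifting and rescaling. This gives a differentiable lower bound on the new excess, equal to $J$ at $\vp=0$. Its derivative at $0$ cannot be positive. With $\rho_i:=\E\rho(X_i/x)$, this means that
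\begin{equation}\label{eq:env}
u_i(y)\le Q_i(y):=G+\ell_iy+\frac k{x^3}(y^2-\si_i^2)+\rho(y/x)-\rho_i,
\end{equation}
where
$$\ell_i:=xe^{-x^2/2}+\frac1x\sum_j\E\,e(X_j)\rho\Big(\frac{X_j}x\Big)-\frac1x\,\E\,e(X_i)\Big|\frac{X_i}x\Big|^{e(X_i)-1}\operatorname{sign}X_i.$$
Since $\E u_i(X_i)=G=\E Q_i(X_i)$, equality holds in \eqref{eq:env} at each value of $X_i$.

{\em Step 3: the least value.} The function $u_i$ is nondecreasing, and so $Q_i(y)\ge Q_i(-a_i)$ for $y\ge-a_i$. Thus, the right derivative of $Q_i$ satisfies
\begin{equation}\label{eq:slope}
Q_i'(-a_i)\ge0.
\end{equation}
If $a_i\ge x$, this gives $\ell_i\ge xe^{-x^2/2}+2/x$. However, $x^2>2.5$, whence
$$\sum_j\rho_j<\frac1{1+x^2}-e^{-x^2/2}<\frac14.$$
Therefore $\ell_i-xe^{-x^2/2}\le\frac3{4x}+\frac3{x^3}<\frac2x$. So $a_i<x$.

{\em Step 4: the greatest value.} Average the equality $u_i=Q_i$ over the outermost component of the mixture for $X_i$, that is, over the zero-mean distribution on $\{-a_i,b_i\}$. The term with $\ell_i$ disappears, and $a_ib_i\ge\si_i^2$. Hence
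$$a_iu_i(b_i)+b_iu_i(-a_i)\ge(a_i+b_i)(G-\rho_i)+a_i\rho(b_i/x).$$
The system with $X_i$ replaced by $0$ and $x$ by $x+a_i$ has excess at most $J$. Hence
$$u_i(-a_i)\le G-\rho_i-\Delta,\quad\text{where }\Delta:=\sum_{j\ne i}\Big(\rho_j-\E\rho\Big(\frac{X_j}{x+a_i}\Big)\Big)\ge0.$$
Since $G>\sum_j\rho_j$, the last two displays yield
\begin{equation}\label{eq:pair0}
u_i(b_i)>\rho(b_i/x)+\sum_{j\ne i}\rho_j+\frac{b_i}{a_i}\Delta.
\end{equation}
As $u_i\le1$, we conclude that $b_i<x$.

{\em Step 5.} Now \eqref{eq:g} holds, while Lemma~\ref{lem:third} gives $x^3G\le\mu(0)+L$. So $m<\mu(0)<0.8$. But $m>0.8$ on $[\sqrt{2.5},2.37]$, and thus $x>2.37$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Since $|X_j|<x$ for all $j$, the equality case of \eqref{eq:env} is \eqref{eq:contact}. Together with \eqref{eq:g}, it gives \eqref{eq:top}. Condition \eqref{eq:slope} becomes
$$3a_i^2+3\tau_i+2ka_i\le(2k+3L)/x,$$
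and \eqref{eq:a} follows by Lemma~\ref{lem:mix}(i). In particular,
\begin{equation}\label{eq:a2}
a\le1/x\quad\text{or}\quad2.485a^2\le3L/x.
\end{equation}
As $L<x^3G<x$, we have $a<1.1$. Finally, \eqref{eq:pair} follows from \eqref{eq:pair0} and the inequality $1-(1+w)^{-3}\ge3w/(1+w)^2$ for $w=a_i/x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
We have $\E(X_i)_-=\frac12\E|X_i|\le\frac12$. So, by the Cauchy--Schwarz inequality, $2(v_i^-)^2\le\be_i^-$. Also, $(v_i^-)^2\le\E(X_i)_-^4$. Hence, by \eqref{eq:contact},
\begin{align}
\Lambda_i&:=x^3\,\E X_i\ii{S\ge x}\notag\\
&=(mx+3L/x)\si_i^2-3(v_i^+)^2+3(v_i^-)^2+k(\be_i^+-\be_i^-)+\E X_i^3|X_i|\notag\\
&\le(mx+3L/x)\si_i^2-3(v_i^+)^2+(k+b_i)\be_i^++(1-k)\be_i^-.\label{eq:La}
\end{align}
On the other hand, $\sum_i\Lambda_i\ge x^4G>x(m+L)$. This proves \eqref{eq:sum}.

For $x\ge3$ one has $x-3/x+k\ge2.7$, as is seen by bounding $x-3/x$ and $k$ separately on $[3,3.4]$, $[3.4,3.6]$, and $[3.6,\infty)$. Take an index $i$ whose term in \eqref{eq:sum} is positive. Then $t_i<T$, and $\be_i^+\le b_iv_i^+$ gives
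$$(T-t_i)b_iv_i^+>3(v_i^+)^2+3.4(v_i^-)^2\ge2.5\,v_i^+\si_i^2.$$
So $i$ is critical.
\end{proof}

From now on, the index $i$ is omitted in $b_i$, $t_i$, $\si_i$, $\tau_i$, $v_i^\pm$, $\be_i$, $\be_i^\pm$, and $\Lambda_i$. We put $R:=S-X_i$ and $u:=u_i(b)=\P(R\ge t)$.

\begin{proof}[Proof of Lemma~\ref{lem:b}]
Let $(x_1,b_1,z_1)$ be $(3,0.9,2.43)$, $(3.1,1.2,1.3)$, or $(3.2,1.6,1.3)$, according to the statement being proved, and suppose that $b\ge b_1$. Let $D:=0.81^3$ and
$$z:=0.81x-t=b-0.19x\in[z_0,z_1],\quad\text{where }z_0:=b_1-0.19x_1\ge0.33.$$
Then $\E(R+z)_+^3\ge Dx^3u$, and $D(1+3b/x)\ge1.9D>1$. So Lemma~\ref{lem:third} and \eqref{eq:top} give
$$D\,\Pi_x(b)-\mu(z)<3Db\tau+(Dk-0.73-2z)\si^2-(1-D)\be.$$
The factor of $\si^2$ is negative, because $Dk<1.2$. Also $\si^2\ge\tau_+$, and
$$3Db+Dk-0.73-2z=Dk+0.38x-0.73-(2-3D)b\le1.245;$$
for $x>3$, use here $Dk<0.72$. By Lemma~\ref{lem:mix}(ii),
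\begin{equation}\label{eq:.105}
D\,\Pi_x(z+0.19x)-\mu(z)<0.0118\cdot1.245^3/(1-D)^2<0.105.
\end{equation}

For fixed $z$, the derivative of $\Pi_x(z+0.19x)$ in $x$ is
$$(0.57+k')b^2+m(4-0.81x^2)b+m(3/x-0.81x),$$
which is negative by \eqref{eq:k'}. So the left-hand side of \eqref{eq:.105} is at least
$$f(z):=D\,\Pi_{x_1}(z+0.19x_1)-\mu(z).$$
We have $f'''=6(D-\Phi)<0$ on $[z_0,z_1]$, and $f'(z_0)>0.3$. Thus $f'$ can change sign only from $+$ to $-$, and $f$ is smallest at an endpoint. In the three cases, $f(z_0)$ exceeds $0.115$, $0.13$, $0.13$, and $f(z_1)$ exceeds $0.7$, $0.5$, $0.2$, respectively. This contradicts \eqref{eq:.105}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:x>3}]
Suppose that $x\le3$. By Lemma~\ref{lem:b}, all the summands are less than $0.9$, so that $L^+\le0.9$. Since $x-3/x>1$, inequality \eqref{eq:sum} yields $L^-\le L^+$. Then $L\le1.8$, and \eqref{eq:a2} gives $a<0.96$.

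Let $p(y):=y^3+p_2y^2+p_1y-p_0$, with the coefficients taken from a row of the following table whose rectangle contains $(x,L^+)$.
$$
\begin{array}{cc|ccc|cc|c}
x&L^+&p_2&p_1&p_0&N_0&N_1&\text{ratio}>\\\hline
[2.37,2.7]&[0,0.9]&6&2&3&112&197.949&1.010\\
{}[2.7,3]&[0,0.4]&1.5&-1.2&1&13.99&40.924&1.011\\
{}[2.7,3]&[0.4,0.6]&2.8&0&1.5&32.37&78.821&1.012\\
{}[2.7,3]&[0.6,0.9]&4.5&1&2&68.75&136.544&1.013
\end{array}
$$
In terms of the cumulants $\kappa_j$ of $S$,
$$\E p(S)^2=N_0+N_3\kappa_3+N_4\kappa_4+2p_2\kappa_5+\kappa_6+10\kappa_3^2,$$
where $N_0:=\E p(Z)^2$, $N_3:=20p_2+2p_1p_2-2p_0$, and $N_4:=15+p_2^2+2p_1$. A summand $X$ with variance $\si^2$ and third moment $\gamma$ contributes to the four middle terms the amount
$$\E X^3(N_3+N_4X+2p_2X^2+X^3)+\big[30\si^6-15\si^2\E X^4-10\gamma^2-20p_2\gamma\si^2-3N_4\si^4\big].$$
Since $|X|\le0.96$, the bracket is at most $\si^4\big(0.96(15+20p_2)-3N_4\big)$, which is negative in each row. Since $N_3\ge N_4+1$ and $X\le0.9$, the expectation is at most $N_1\E X_+^3$, where $N_1:=N_3+0.9N_4+1.62p_2+0.729$. Also, $0\le\kappa_3\le L^+$, and $p$ is positive and increasing on $[2.37,\infty)$. So \eqref{eq:g} and Markov's inequality show that
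\begin{equation}\label{eq:ratio}
\frac{p(x)^2x^{-3}(m+L^+)}{N_0+N_1L^++10(L^+)^2}<1.
\end{equation}

The last column of the table is a lower bound on this ratio at the four corners of the rectangle. The numerator is affine and the denominator is convex in $L^+$. So the ratio exceeds $1.01$ along the two sides on which $x$ is constant.

Next, $p(-1)\ge0>p(0.4)$. Thus $p$ has three real roots, one in $[-1,0.4)$ and one in $(0.4,2.37)$. It follows that on $[2.37,3]$
$$\big(\ln(p^2x^{-3})\big)''\le-2(x-0.4)^{-2}-2(x+1)^{-2}+3x^{-2}<0.$$
On the same interval,
$$\big(\ln(m+L^+)\big)''=\frac{m''}{m+L^+}-\frac{m'^2}{(m+L^+)^2}\le\Big(\frac{m''_+}{2m'}\Big)^2\le\frac49,$$
because $m''/|m'|=(x-3/x)-(1+3/x^2)/(x-3/x)$ increases to $\frac43$. Therefore, on the whole rectangle the ratio is at least $1.01\exp(-\frac49\cdot0.33^2/8)>1$. This contradicts \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large t}]
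Suppose that $1.3\le t<T$. Then $3<x<3.6$. In view of Lemma~\ref{lem:b}, the point $(x,t)$ lies in one of the rectangles $[x_0,x_1]\times[t_0,t_1]$ of the following table. In each row, $\bar t$ exceeds the value of $T$ at $x_0$. The other columns are explained below.
{\small
$$
\begin{array}{cc|ccc|cc|cc}
[x_0,x_1]&[t_0,t_1]&\bar t&d&\bar C&f_1(t_0)&f_1(t_1)&f_2(t_0)&f_2(t_1)\\\hline
[3,3.1]&[1.8,2.35]&2.35&2.25&2&0.37&0.04&0.02&0.15\\
{}[3.1,3.2]&[1.5,2.14]&2.14&2.12&1.23&0.27&0.01&0.03&0.24\\
{}[3.2,3.3]&[1.6,1.95]&1.95&2.05&0.73&0.12&0.007&0.19&0.27\\
{}[3.2,3.3]&[1.3,1.6]&1.95&2&0.44&0.12&0.05&0.08&0.24\\
{}[3.3,3.45]&[1.3,1.76]&1.76&2.03&0.27&0.11&0.01&0.03&0.25\\
{}[3.45,3.6]&[1.3,1.51]&1.51&2&0&0.04&0.007&0.03&0.17
\end{array}
$$}%
On all these rectangles, $b=x-t\ge0.65$.

{\em Step 1: the inequality to be refuted.} Take $d$ from the table, and let $z:=d-t\ge-0.1$, $D_3:=d^3/x^3$, and $D_2:=3d^2/x^3$. On $\{S\ge x\}$ one has $R-t\ge b-X_i\ge0$. Hence $\E(R-t)_+\ge bG-\Lambda/x^3$, and
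$$\E(R+z)_+^3\ge d^3u+3d^2\,\E(R-t)_+\ge D_3x^3u+D_2(bx^3G-\Lambda).$$
Bound the left-hand side by Lemma~\ref{lem:third}, and the right-hand side by \eqref{eq:g}, \eqref{eq:top}, and \eqref{eq:La}. With
$$M:=D_3\Pi_x(b)+D_2bm,\qquad N:=D_3(1+3b/x)+D_2b,$$
the result is
\begin{align*}
M-\mu(z)+(N-1-3D_2\si^2/x)L
&<[D_3(k+3b)+D_2mx-0.73-2z]v^+\\
&\quad+[D_3(k-3b)+D_2mx-0.73-2z]v^-\\
&\quad+[D_3+D_2(k+b)-1]\be^+\\
&\quad+[D_3+D_2(1-k)-1]\be^-.
\end{align*}
The second and fourth brackets are negative, since $k<3b$, $D_2mx<0.51$, and $D_3+D_2<1$. As $\be^+\le bv^+$, we obtain
\begin{equation}\label{eq:two}
M-\mu(z)+(N-1-3D_2\si^2/x)L<Cv^+,
\end{equation}
where
$$C:=D_3(k+3b)+D_2mx+b\,\big(D_3+D_2(k+b)-1\big)_+-0.73-2z.$$

{\em Step 2: monotonicity in $x$.} Here $t$ and $d$ are fixed, and $b=x-t$. First,
$$\partial_x\big(x^{-3}\Pi_x(b)\big)=\frac{b^2}{x^4}\Big[3t-k\Big(x^2-2-\frac2{bx}\Big)\Big]\le\frac{b^2}{x^4}\big[3t_1-k(x^2-3.03)\big].$$
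The function $k\cdot(x^2-3.03)$ decreases on $[3,3.6]$, and in each row it exceeds $3t_1$ at $x_1$. Since $be^{-x^2/2}$ decreases as well, $M$ decreases on $[x_0,x_1]$. So does $N$, because $\partial_xN=3d^2x^{-4}(x-3b-4db/x)$, while $b>x/5$ and $d>x/2$.

Next, consider the segment from $x_0$ to the given $x$. On it, $t<T$, whence $k+3b>x$. By \eqref{eq:k'}, the functions $(T-t)b$, $D_3(k+3b)$, $D_3(k+4b)$, and $D_2mx$ decrease there, and
$$\partial_x\big[D_2(b^2+kb+mx)\big]\le D_2(b+k)(1-3b/x)<1.$$
For the last inequality, note that the middle expression can be positive only if $b<1.2$. Now $C+0.73+2z$ is the larger of the two functions
$$D_3(k+3b)+D_2mx\quad\text{and}\quad D_3(k+4b)+D_2(b^2+kb+mx)-b.$$
So $C$ also decreases on the segment.

{\em Step 3: reduction to $t\in\{t_0,t_1\}$.} The function $C(x_0,\cdot)$ is convex, and its values at $t_0$ and $t_1$ are at most $\bar C$. Thus $C\le\bar C$. By \eqref{eq:crit} and Step~2,
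$$v^+\le v(t):=\tfrac13(\bar t-t)(x_0-t)\quad\text{and}\quad\si^2\le1.2v(t).$$
So \eqref{eq:two} is impossible if both of the functions
\begin{align*}
f_1(t)&:=N(x_1,t)-1-10.8\,d^2x_0^{-4}v(t),\\
f_2(t)&:=M(x_1,t)-\mu(d-t)-\bar Cv(t)
\end{align*}
are positive on $[t_0,t_1]$. Clearly, $f_1$ is concave. Since $\mu''(z)=6\,\E(Z+z)_+\ge2.39+3z$,
$$f_2''(t)\le D_3(6b+2k)\big|_{x=x_1}-2.39-3z-\tfrac23\bar C.$$
This bound increases with $t$, and in each row it is negative at $t_1$. So $f_2$ is concave too. The last four columns of the table are lower bounds on $f_1$ and $f_2$ at the endpoints, and they are all positive.
\end{proof}

The last two proofs rest on a common inequality. Divide \eqref{eq:a} by $4$ and complete the square in $a$. This shows that, for all real $y$,
$$ay\le0.403\Big(y-\frac k2\Big)^2+\frac k{2x}+\frac{3L}{4x}.$$
Let
$$H(y):=y^2+ty-0.403\Big(y-\frac k2\Big)^2-\frac k{2x},$$
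so that $H'(y)=1.194y+t+0.403k$. By Lemma~\ref{lem:cantelli},
$$H\Big(\frac{tu}{1-u}\Big)\le1-\si^2+\frac{3L}{4x}.$$
The left-hand side is convex in $u\in[0,1)$. Taking its tangent, we get, for every $y>0$,
\begin{equation}\label{eq:H}
H(y)+F\cdot\Big(u-\frac y{y+t}\Big)\le1-\si^2+\frac{3L}{4x},\quad\text{where }F:=H'(y)\frac{(y+t)^2}t.
\end{equation}
Note also that $y/(y+t)=(1-t/\xi)^3$ if $\xi>t$ and $y=\xi\,\omega(t/\xi)$, where
$$\omega(s):=\frac1{3-3s+s^2}-s.$$
The function $\omega$ is convex on $[0,1]$, and its tangents at $0.15$ and $0.32$ give
\begin{equation}\label{eq:omega}
\omega(s)\ge0.3275-0.6s\quad\text{and}\quad\omega(s)\ge0.3022-0.4859s.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:small t}]
Suppose that $x\ge4$ or $t\le0.6$. Since $T<0.93$ for $x\ge4$, in either case $t<0.93$. Let $\xi:=\max(x,4)$. We claim that
\begin{equation}\label{eq:u}
u>(1-t/\xi)^3+2.4(L-\be)/x^3.
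\end{equation}
For $x\ge4$, this follows from \eqref{eq:pair}.

Let $3<x\le4$ and $t\le0.6$. By Lemma~\ref{lem:mix}(ii),
\begin{equation}\label{eq:tau}
\tau-\be/x\le0.0118x^2.
\end{equation}
Since $mxb\ge k\ge k\si^2$, inequality \eqref{eq:top} gives
$$x^3u>b^3+kb^2-0.0354bx^2+2.4(L-\be).$$
Further, $x(1-t/4)=b+h$ with $0\le h\le0.15(4-x)\le b/16$, so that
$$x^3(1-t/4)^3\le b^3+0.48(4-x)b^2.$$
It remains to observe that on $[3,4]$
$$k\ge0.171+0.47(4-x)\ge0.48(4-x)+0.0354x^2/(x-0.6).$$
The first of these inequalities comes from the tangent to $k$ at $4$. The second holds at both endpoints, and hence everywhere, by convexity. This proves \eqref{eq:u}.

Now take $y=\xi\,\omega(s)$ in \eqref{eq:H}, with $s:=t/\xi$. By \eqref{eq:omega}, $y\ge1.31-0.6t\ge0.752$. Then $0.403(y-k/4)\ge1/(2x)$, and so
$$H(y)\ge0.597(1.31-0.6t)^2+t(1.31-0.6t)>1.$$
Indeed, the middle expression is concave in $t$ and exceeds $1.02$ at $t=0$ and $t=0.93$. Next,
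$$F\ge\frac{(1.564+0.283t)\,x^2}{t(3-3s+s^2)^2}\ge\frac5{16}x^2.$$
The latter inequality is clear for $t\le0.61$. If $t>0.61$, then $t<T$ implies $x<5$, whence $3-3s+s^2\le3-0.56t$. It then suffices to note that $\frac5{16}t(3-0.56t)^2-0.283t$ increases on $[0.61,0.93]$ to a value less than $1.53$.

By \eqref{eq:u}, the left-hand side of \eqref{eq:H} thus exceeds $1+3(L-\be)/(4x)$. This is impossible, since $\be\le x\si^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:middle t}]
Suppose that $0.6\le t\le1.3$. Take $\xi$ and $\eta$ from a row of the following table with $x\in[x_0,x_1]$. The other columns are explained below.
$$
\begin{array}{c|cc|cc|cc}
&&&\multicolumn{2}{c|}{t=0.6}&\multicolumn{2}{c}{t=1.3}\\
{}[x_0,x_1]&\xi&\eta&H-1>&\Gamma<&H-1>&\Gamma<\\\hline
[3,3.2]&4.307&0.668&0.32&0.21&0.089&0.073\\
{}[3.2,3.3]&4.212&0.640&0.26&0.16&0.077&0.043\\
{}[3.3,3.45]&4.122&0.613&0.19&0.13&0.029&0.025\\
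{}[3.45,4]&4.08&0.601&0.11&0.10&0.010&0.006
\end{array}
$$

{\em Step 1: a lower bound on $u$.} We have
\begin{equation}\label{eq:xi}
\frac{t-k/3}{tx}\le\frac{3.9-k}{3.9x}\le\frac1\xi.
\end{equation}
For the first three rows, it is enough to check the second inequality at $x_1$, since the derivative of $(3.9-k)/x$ has the sign of $k\cdot(x^2-4)-3.9$, which is positive on $[3,3.45]$. For the last row, the tangent at $3.65$ to the convex function $k+3.9x/4.08$ has a positive slope and exceeds $3.9$ at $3.45$.

Since $kx\le4.05$ and $b\ge x-1.3$,
\begin{align*}
\Pi_x(b)-\Big(b+\frac k3\Big)^3&=k\Big[\Big(\frac2x-\frac k3\Big)b+\frac2{x^2}-\frac{k^2}{27}\Big]\\
&\ge k\Big[0.65-\frac{0.845}x+\frac{1.39}{x^2}\Big]\ge\frac k2.
\end{align*}
Let $y:=\eta+0.47(1.3-t)$. By \eqref{eq:omega}, $y\le\xi\,\omega(t/\xi)$. So, by \eqref{eq:xi}, $(b+k/3)^3\ge x^3y/(y+t)$. Now \eqref{eq:top} gives
\begin{equation}\label{eq:u2}
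x^3\Big(u-\frac y{y+t}\Big)>\Big(1+\frac{3b}x\Big)(L-\be)-3b\Big(\tau-\frac\be x\Big)-\frac k2\si^2.
\end{equation}

{\em Step 2: elimination of the moments.} For this $y$, one has $F=e_0/t+e_1+e_2t+e_3t^2$, where the $e_j$'s do not depend on $t$ and satisfy
$$e_0>2.1,\qquad e_1>2.5,\qquad0.9<e_2<1.2,\qquad0<e_3<0.13.$$
It follows that $F>5$, and that $F$ and $(3b+k/2)F$ are convex in $t\in[0.6,1.3]$. Moreover, $F$ increases with $k$ and $\eta$, and evaluation at the two endpoints gives $F<10$. Since $k/x^3<0.05$ and $1+3b/x\ge2.7$,
$$\frac{kF}{2x^3}\le\frac14\quad\text{and}\quad\frac F{x^3}\Big(1+\frac{3b}x\Big)\ge\frac3{4x}.$$
Therefore \eqref{eq:H} and \eqref{eq:u2} yield
$$H(y)-1<\frac{3bF}{x^3}\Big(\tau-\frac\be x\Big)-\Big(1-\frac{kF}{2x^3}\Big)\Big(\si^2-\frac\be x\Big).$$
As $\si^2-\be/x\ge(\tau-\be/x)_+$, we conclude by \eqref{eq:tau} that
\begin{equation}\label{eq:Ga}
H(y)-1<\Gamma_+,\quad\text{where }\Gamma:=0.0118\Big(\frac{(3b+k/2)F}x-x^2\Big).
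\end{equation}

{\em Step 3: reduction to the table.} The left-hand side of \eqref{eq:Ga} is concave in $t$, and the right-hand side is convex. So it suffices to refute \eqref{eq:Ga} for $t=0.6$ and $t=1.3$.

For fixed $t$, the function $\Gamma$ decreases in $x$, because $k$ and $F$ decrease and $3tF/x^2<2x$. So $\Gamma$ is largest at $x_0$. To bound $H(y)$ from below, replace $k/(2x)$ by $k/(2x_0)$. The result is concave in $k$, and so it is smallest when $k$ takes its value at $x_0$ or at $x_1$. The bounds obtained in this way are those in the table, and each pair of them contradicts \eqref{eq:Ga}.
\end{proof}

\end{document}
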